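# Optimal Spike Estimation from Unknown Heteroscedastic Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

A symmetric matrix of low rank is observed once, in noise whose entries are independent and have unknown, possibly different, laws. The entries are either centered with uniformly integrable squares, or symmetrically distributed with no moment assumption. Every sequence of such models has a subsequence that converges in the sense of dense graph limits. For every limit with bounded Fisher information we determine the exact asymptotic minimax risk, and we construct a single polynomial time estimator that attains all these risks. For exchangeable noise and a Gaussian signal, it has the same Bayes risk as an oracle who is told the latent type of every row and the conditional law of every entry. The procedure also estimates the spike strengths. For signals of rank one, and for signals of any fixed rank in exchangeable noise, it is consistent above an explicit threshold below which no estimator is. One sample is enough even when the noise has outliers of its own that are far larger than the signal.

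## 1 Introduction

Consider a symmetric data matrix
$$
Y=S+X\in\mathbb R^{n\times n},\qquad S=UDU^\top,\qquad D=\operatorname{diag}(d_1,\dots,d_r),
$$
where $S$ is deterministic and the entries of $X$ above the diagonal are independent and of order $n^{-1/2}$. We want to estimate the spikes $d_k$ and the matrix $S$ without knowing the laws of these entries.

When the variance profile $T=(\mathbb EX_{ij}^2)$ is not constant, the outliers of $Y$ depend on both $T$ and $U$. Bao, Cheong, Li and Qiu [2026] remove this dependence by splitting the entries at random and forming a non-Hermitian matrix. If all moments are bounded, their estimator of $d_k$ is consistent for $d_k>\sqrt{2\|T\|}$. They ask whether one sample still suffices when the noise has large outliers, a case treated with two samples by Bao, Cheong, Lee and Li [2025]. Their work also raises a more basic question: how much is necessarily lost by not knowing the noise?

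The benchmark comes from the theory of known noise. There, the law of an entry matters only through its Fisher information [Lesieur et al., 2015; Perry et al., 2018]. Bayes risks for block and continuous profiles were computed by Behne and Reeves [2022] and Guionnet et al. [2022]. For block profiles, Pak et al. [2023] proposed an optimal spectral method, which was analyzed by Mergny et al. [2024] and Bandeira et al. [2024]. It takes both the profile and the spike as input. De and Kunisky [2025] proved lower bounds for general Gaussian profiles. The threshold for known noise can be arbitrarily smaller than $\sqrt{\|T\|}$, because one very noisy block makes $\|T\|$ large, while a statistician who knows the block can ignore it.

Less is known for unknown noise. Montanari et al. [2018] adapt to an unknown density when the entries are i.i.d. Landa and Kluger [2025] and Landa et al. [2026] learn row and column scalings that equalize the variances. Ding et al. [2020] allow heavy tails when all variances are equal. For symmetric noise without moments, d'Orsi et al. [2021] obtain error bounds up to constant factors. To our knowledge, neither the optimal threshold nor the optimal risk was known for unknown and non-identical laws.

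We prove two main results. A convergent sequence of models is described by an information kernel $\mathcal I(\xi,\xi')$ on $[0,1]^2$, and by a matrix function $\Sigma(\xi)$ that records how the signal is spread over the types of rows. A fixed point equation in $(\mathcal I,\Sigma,D)$ defines a number $\mathfrak R$. When $\Sigma=s(\xi)I_r$, which covers rank one and exchangeable noise, the equation has the threshold
$$
d_\star=\big\|s(\xi)\,\mathcal I(\xi,\xi')\,s(\xi')\big\|_{L^2\to L^2}^{-1/2}. \tag{1.1}
$$

The first result, Theorem 2.2, gives one estimator with asymptotic risk at most $\mathfrak R$ along every convergent sequence. It estimates every spike above $d_\star$ consistently. It is not told the rank, the spikes, the variances or the shapes of the laws, and no block structure or smoothness is assumed.

The second result, Theorem 2.4, shows that for bounded $\mathcal I$ neither $\mathfrak R$ nor $d_\star$ can be improved. The bound on the risk holds even for estimators that are told the noise laws. The two results form a matrix analogue of the adaptive estimation of a center of symmetry [Stone, 1975], with one unknown law for each observation.

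The main step in the proof is to ask only for a subspace of dimension $o(n)$ that contains a good estimate of $U$, instead of an isolated outlier. Such a subspace is obtained from self-avoiding walks of bounded length, using only second moments. No local law or norm bound is needed. A sequence of held-out sets of entries then reduces its relative dimension at a doubly exponential rate. After this reduction, many guesses for the unknown weights and scores can be pooled at no cost, and it is enough that one guess is good.

Several ingredients are borrowed. Self-avoiding walks were used for spiked models by Massoulié [2014] and Ding et al. [2020], and together with cross-validation by Hopkins and Steurer [2017]. The matrix (2.3) extends that of Pak et al. [2023]. Rows are classified as in the spectral regularity lemma of Szegedy [2011]. The lower bounds use pinning [Montanari, 2008; Coja-Oghlan et al., 2018] and the even subgraph expansion of Aizenman et al. [1987].

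We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, $|\cdot|$ for the Euclidean norm, $\circ$ for the entrywise product and $\preceq$ for the positive semidefinite order. The orthogonal projection onto $V$ is $P_V$, and $[y]_b=\max(-b,\min(y,b))$. Integrals without limits are over $[0,1]$.

Section 2 states the results and Section 3 gives examples. Section 4 contains the main proofs. The auxiliary lemmas are proved in the appendix.

## 2 Symmetric Wigner Model

### 2.1 Assumptions and the Limiting Problem

The data are the entries $Y_{ij}$ with $i<j$, and we set $X_{ii}=0$. Let $x_i\in\mathbb R^r$ be the $i$-th row of $\sqrt n\,U$.

**Assumption A (signal).** The rank $r$ and the spikes $d_1\ge\dots\ge d_r>0$ are fixed, $U^\top U\to I_r$, and $\sup_n n^{-1}\sum_i|x_i|^4<\infty$. We put $d_k=0$ for $k>r$.

**Assumption B (noise).** The $X_{ij}$, $i<j$, are independent, and one of the following holds. The statistician knows which.

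- **(V)** $\mathbb EX_{ij}=0$, and the family of all the variables $nX_{ij}^2$ is uniformly integrable.
- **(S)** $X_{ij}$ and $-X_{ij}$ have the same law, and $\lim_{b\to\infty}\limsup_n n^{-2}\sum_{i,j}\mathbb P(\sqrt n|X_{ij}|>b)=0$.

A *kernel* is a symmetric measurable function on $[0,1]^2$, viewed as an operator on $L^2[0,1]$. A *labeling* is a measurable map $[0,1]\to\{1,\dots,n\}$ whose fibers have measure $1/n$. It turns vectors into step functions, and a symmetric matrix $A$ into a kernel of norm $\|A\|/n$. We write $A_n\Rightarrow A$ if these kernels converge to $A$ in operator norm.

**Definition 2.1.** A sequence of models *converges* if there are labelings for which the following two conditions hold.

1. In case (V), $(n\mathbb EX_{ij}^2)\Rightarrow t$ for a bounded kernel $t$. In case (S), there is a measurable family of symmetric laws $\nu_{\xi\xi'}=\nu_{\xi'\xi}$ such that, for all bounded continuous $f$,
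$$(\mathbb Ef(\sqrt nX_{ij}))\Rightarrow\nu[f],\qquad \nu[f](\xi,\xi')=\int_{\mathbb R} f\,d\nu_{\xi\xi'}.$$
2. Let $\mathcal G$ be the $\sigma$-field generated by the range of $t$, or by the ranges of all the $\nu[f]$. There is a positive semidefinite matrix function $\Sigma\in L^2(\mathcal G)$ such that $\int\phi\,xx^\top\to\int\phi\,\Sigma$ for all $\phi\in L^2(\mathcal G)$.

The *limit* is $(t,\Sigma)$ or $(\nu,\Sigma)$. Note that $\int\Sigma=I_r$.

Every sequence satisfying Assumptions A and B has a convergent subsequence. Indeed, for uniformly bounded kernels, convergence in operator norm and in cut norm are equivalent. Up to relabeling, a bounded sequence of kernels has a subsequence that converges in cut norm [Lovász and Szegedy, 2007]. The same holds for probability valued kernels whose average laws are tight [Abraham et al., 2025]. Finally, $xx^\top$ is bounded in $L^2$, and $\Sigma$ is the conditional expectation given $\mathcal G$ of a weak limit point.

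The *information kernel* $\mathcal I$ takes values in $(0,\infty]$. In case (V), $\mathcal I=1/t$. In case (S), $\mathcal I(\xi,\xi')=\int_{\mathbb R}p'^2/p$ if $\nu_{\xi\xi'}$ has an absolutely continuous density $p$, and $\mathcal I(\xi,\xi')=\infty$ otherwise.

For a bounded kernel $J\ge0$ and matrices $\Sigma,\Gamma\succeq0$, put
$$
(\mathcal K_JZ)(\xi)=\int J(\xi,\xi')\,DZ(\xi')D\,d\xi',\qquad
\Psi(\Sigma,\Gamma)=\Sigma-\Sigma^{1/2}(I+\Sigma^{1/2}\Gamma\Sigma^{1/2})^{-1}\Sigma^{1/2}.
$$
The map $\Psi$ is continuous and is increasing in $\Gamma$. Hence the iteration
$$
Q^{(0)}=\Sigma,\qquad Q^{(k+1)}=\Psi(\Sigma,\mathcal K_JQ^{(k)}) \tag{2.1}
$$
decreases to the largest solution $Q_J\succeq 0$ of $Q=\Psi(\Sigma,\mathcal K_JQ)$. This is the state evolution equation for a Gaussian prior, as in the works on known noise cited above. Define
$$
\bar Q=\lim_{\Lambda\to\infty}\int Q_{\mathcal I\wedge\Lambda},\qquad
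\mathfrak R=\operatorname{tr}D^2-\operatorname{tr}(D\bar QD\bar Q). \tag{2.2}
$$
The limit is increasing. By Lemma 4.1 below, the range of $\bar Q$ is invariant under $D$. We call the eigenvalues of $D$ on this range the *supercritical spikes*, and list them as $d_1^+\ge d_2^+\ge\cdots$, followed by zeros.

If $\Sigma=sI_r$, then (2.1) stays diagonal, and the $k$-th entry of its limit solves
$$
q=\frac{s^2\gamma}{1+s\gamma},\qquad \gamma(\xi)=d_k^2\int J(\xi,\xi')q(\xi')\,d\xi'.
$$
By Lemma 4.1(b), the supercritical spikes are then exactly those above the threshold (1.1).

### 2.2 The Estimator

Let $m=\lceil(\log\log n)^{1/3}\rceil$, $\tau=1/\log n$, $j_n=\lceil\log_2\log_2n\rceil$ and $\mathbb G=m^{-1}\mathbb Z\cap[-m,m]$. We use two lists of functions, applied entrywise.

- In case (V), $h_l(y)=y^2\wedge\log n$ and $f_l(y)=[y]_{\sqrt n}$ for all $l$.
- In case (S), $h_1,h_2,\dots$ lists the functions $\cos(qy)$, $q\in\mathbb Q$. The sequence $f_1=0,f_2,\dots$ lists the rational linear combinations of the functions $\sin(qy)$, $q\in\mathbb Q$.

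Give each pair $\{i,j\}$ an independent mark, uniform on $[0,1)$. For an interval $A$, let $\mathbf 1^A$ be the symmetric matrix with zero diagonal that indicates the pairs with mark in $A$. Put
$$
Z(A,b)=|A|^{-1}\,\mathbf 1^A\circ Y\ \text{ in case (V)},\qquad
Z(A,b)=|A|^{-1}\,\mathbf 1^A\circ[Y]_{b/\sqrt n}\ \text{ in case (S)}.
$$

**Algorithm 1.**

1. *Classify the rows.* For $l\le m$, form $K_l=\tau^{-1}\mathbf 1^{[0,\tau)}\circ h_l(\sqrt nY)$. For each of its $m$ eigenvalues $\lambda$ of largest modulus, with unit eigenvector $\phi$, round the entries of $\lambda\phi/\sqrt n$ to $\mathbb G$. Put two indices in the same class if all the rounded vectors agree at them.

2. *List the candidates.* A candidate consists of:
   - numbers $\alpha,\eta,1/b\in\{1/2,\dots,1/m\}$ and a rank $\varrho\le m$;
   - a diagonal matrix $\mathsf D\in\mathbb G^{\varrho\times\varrho}$;
   - symmetric matrices $B_i\in\mathbb G^{\varrho\times\varrho}$ that depend only on the class of $i$;
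   - symmetric weights $w_1,\dots,w_m\in\mathbb G^{n\times n}$ whose entries depend only on the two classes.

   For each candidate, form
   $$
   F=n^{-1/2}\,\mathbf 1^{[4\tau,1-\alpha)}\circ\sum_{l\le m}w_l\circ f_l(\sqrt nY),\qquad H=\operatorname{diag}(B_i)-F\otimes\mathsf D. \tag{2.3}
   $$
   View the eigenvectors of $H$ with eigenvalue in $[-\eta,\eta]$ as $n\times\varrho$ matrices. Let $V_0\subset\mathbb R^n$ be the span of their columns.

3. *Reduce the dimension.* For each candidate and $j=1,\dots,j_n$, put $\alpha_j=2^{-j}\alpha$. Let $V_j$ be the span of the eigenvectors of
$$P_{V_{j-1}}Z([1-2\alpha_j,1-\alpha_j),b)P_{V_{j-1}}$$
with eigenvalue of modulus above $\alpha_j$. Let $V$ be the sum, over all candidates, of those spaces $V_{j_n}$ that have dimension at most $n^{1/20}$.

4. *Estimate.* Put $Z_p=Z([p\tau,(p+1)\tau),\log n)$ for $p=1,2,3$. Let $\widehat C_p$ be the symmetric part of the compression of $Z_1\cdots Z_p$ to $V$. Return
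   $$
   \widehat S=P_VZ_1P_V,\qquad \widehat d_k=\max\big\{0,\ \lambda_k\big((\widehat C_2+\tau I)^{-1}\widehat C_3\big)\big\},
   $$
   where $\lambda_k$ is the $k$-th largest eigenvalue. Set $\widehat d_k=0$ if $\dim V<k$ or if $\widehat C_2+\tau I$ is not positive definite.

There are at most $(2m^2+1)^{m^2}=(\log n)^{o(1)}$ classes, and hence $n^{o(1)}$ candidates. So $\dim V\le n^{1/10}$ for large $n$, and the algorithm performs $n^{o(1)}$ eigendecompositions of size at most $mn$.

**Theorem 2.2 (Performance of Algorithm 1).** Under Assumptions A and B, along every convergent sequence of models,
$$
\limsup_{n\to\infty}\mathbb E\|\widehat S-S\|_F^2\le\mathfrak R,
$$
and, for each fixed $k\geq 1$,
$$
d_k^+-o_{\mathbb P}(1)\le\widehat d_k\le d_k+o_{\mathbb P}(1).
$$
In particular, if $\Sigma=sI_r$, then $\widehat d_k\to d_k$ in probability whenever $d_k>d_\star$.

The theorem rests on the following property of $V$.

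**Proposition 2.3.** In the setting of Theorem 2.2, let $\delta>0$. For all large $n$ there is a random matrix $M\in\mathbb R^{n\times r}$, with columns in $V$, such that
$$
\mathbb E\,M^\top M\preceq\bar Q+\delta I,\qquad \mathbb P\big(\|U^\top M-\bar Q\|>\delta\big)\le\delta .
$$

### 2.3 Optimality

**Theorem 2.4 (Lower bounds).** Fix $D$ and a limit, in case (V) or (S), for which $\mathcal I$ is bounded.

(a) For every sequence of estimators $\widetilde S$, there is a sequence of models with this limit along which $\limsup_n\mathbb E\|\widetilde S-S\|_F^2\ge\mathfrak R$. This holds even if $\widetilde S$ is told $D$ and the law of every $X_{ij}$.

(b) Suppose that $\Sigma=sI_r$ and $d_k<d_\star$. No sequence of tests distinguishes the spikes $(d_1,\dots,d_r)$ from $(d_1,\dots,d_{k-1})$ consistently along all sequences with the given noise limit and the given $s$. Thus $d_k$ has no consistent estimator. In case (V) this holds even if the noise laws are known.

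Hence $\mathfrak R$ is the asymptotic minimax risk over the sequences with a given limit, and Algorithm 1 attains it for all such limits at once.

Part (a) comes from the *sampled model*. Draw i.i.d. pairs $(\xi_i,x_i)$, with $\xi_i$ uniform on $[0,1]$ and $x_i\sim N(0,\Sigma(\xi_i))$ given $\xi_i$. Given these, draw $\sqrt nX_{ij}\sim\nu_{\xi_i\xi_j}$ independently. In case (V), take $\nu=N(0,t)$.

**Proposition 2.5.** If $\mathcal I$ is bounded, then in the sampled model
$$
\lim_n\mathbb E\big\|S-\mathbb E[S\mid Y,\xi_1,\dots,\xi_n]\big\|_F^2=\lim_n\mathbb E\|S-\widehat S\|_F^2=\mathfrak R .
$$

**Remark 2.6.** The results are asymptotic and come with no rate. The enumeration in Step 2 takes polynomial time but is not meant for practical use. Assumption A is stronger than the condition $\max_k\|u_k\|_\infty\to0$ on the columns of $U$ used by Bao et al. [2026]. For general $\Sigma$ we prove that the risk is optimal, but we prove that subcritical spikes cannot be estimated only when $\Sigma=sI_r$.

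### 2.4 Correlated Spiked Models

Suppose that two independent matrices $Y_a=S_a+X_a$, $a=1,2$, are observed, and that the ranks $r_a$ are known. Run Algorithm 1 on each, with independent marks. Let the columns of $\Phi_a$ be the top $r_a$ unit eigenvectors of $\widehat S_a$. Put $A_a=\Phi_a^\top\widehat S_a\Phi_a$ and $A_{12}=\Phi_1^\top Z_1^{(1)}Z_1^{(2)}\Phi_2$.

**Corollary 2.7.** If both models satisfy the assumptions of Theorem 2.2 and all their spikes are supercritical, then
$$
\frac{\operatorname{tr}(A_1^{-1}A_{12}A_2^{-1}A_{12}^\top)}{(\sum_{k\le r_1}\widehat d_{1k}^{\,2})^{1/2}(\sum_{k\le r_2}\widehat d_{2k}^{\,2})^{1/2}}=\frac{\operatorname{tr}S_1S_2}{\|S_1\|_F\|S_2\|_F}+o_{\mathbb P}(1).
$$

## 3 Examples

**A two-block profile.** The simulations of Bao et al. [2026] use two equal blocks, with $n\mathbb EX_{ij}^2=\kappa$ inside the first block and $1$ elsewhere. Their signals put 90% of their mass on the first block. For $\kappa>1$ this gives $\Sigma=sI_r$, with $s=1.8$ and $s=0.2$ on the two blocks. For $\kappa=1$ the field $\mathcal G$ is trivial and $s=1$. In case (V), formula (1.1) gives the following thresholds.

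| | $\kappa=1$ | $\kappa=4$ | $\kappa=8$ | $\kappa\to\infty$ |
|---|---|---|---|---|
| Random splitting | 1.41 | 2.07 | 2.85 | $\infty$ |
| $d_\star$ for these signals | 1 | 1.45 | 1.79 | 2.29 |
| $d_\star$ for $s=1$ | 1 | 1.09 | 1.10 | 1.11 |

For arbitrary $\Sigma$, Lemma 4.1(c) shows that every spike above the random splitting threshold is supercritical.

**Exchangeable noise.** Let $\sqrt nX_{ij}\sim\nu_{\xi_i\xi_j}$, with hidden i.i.d. uniform types $\xi_i$ and any measurable family $\nu$ of symmetric laws. Let the signal be deterministic. For bounded $\phi$, the entries of $n^{-1}\sum_i\phi(\xi_i)x_ix_i^\top$ have variance $O(1/n)$. Passing to almost surely convergent subsequences and using Lemma 4.7, we get $\Sigma=I_r$ and $d_\star=\|\mathcal I\|^{-1/2}$.

For i.i.d. standard Cauchy entries, $d_\star=\sqrt2$, although $\|X\|$ is of order $n^{3/2}$. For Rademacher entries, $\mathcal I=\infty$, so $d_\star=0$ and $\mathfrak R=0$.

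**Variances that cannot be learned.** Let the noise be Gaussian, with $n\mathbb EX_{ij}^2\in\{1,\kappa\}$ chosen by independent fair coins. In case (S), the limit $\nu$ is the equal mixture of $N(0,1)$ and $N(0,\kappa)$. To a statistician who is not told the coins, the noise is i.i.d. with this law. So Proposition 2.5 shows that Algorithm 1 is optimal here too. The graph limit retains exactly the part of the profile that can be used.

## 4 Proof Strategy and Proofs of the Main Results

### 4.1 Auxiliary Lemmas

Since $|S_{ij}|\le d_1|x_i||x_j|/n$, Assumption A gives
$$
\max_{i,j}|S_{ij}|=O(n^{-1/2}),\qquad \sum_{i,j}S_{ij}^4=O(n^{-2}),\qquad \sum_iS_{ii}^2+\sum_i\Big(\sum_jS_{ij}^2\Big)^2=O(n^{-1}). \tag{4.1}
$$

The first lemma concerns the fixed point equation. For a positive semidefinite function $G\in L^2$, let
$$\mathcal A_{J,G}Z=G^{1/2}\mathcal K_J(G^{1/2}ZG^{1/2})G^{1/2}.$$
This is a self-adjoint Hilbert–Schmidt operator on square integrable symmetric matrix functions.

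**Lemma 4.1 (Fixed point).** Let $J\ge0$ be a bounded kernel.

(a) Let $J_k\ge0$ be uniformly bounded kernels with $J_k\to J$ a.e. Let $\Sigma_k\to\Sigma$ in $L^2$, where each $\Sigma_k\succ 0$ is bounded and has a bounded inverse. Let $0<\epsilon_k\to0$. If $Q_k\succeq0$ solves $Q_k=\Psi(\Sigma_k,\mathcal K_{J_k}Q_k+\epsilon_kI)$, then $Q_k\to Q_J$ in $L^2$.

(b) $Q_J\ne0$ if and only if $\|\mathcal A_{J,\Sigma}\|>1$.

(c) If $J>0$, then $\ker\int Q_J$ is invariant under $D$, and the eigenvalues of $D$ on it are at most $\|1/J\|^{1/2}$.

The next lemma describes the held-out matrices.

**Lemma 4.2 (Masks).** (a) If $\Xi$ is symmetric with zero diagonal and independent centered entries, and $\mathbb E\Xi_{ij}^4\le\rho_{ij}^4$, then $\mathbb E\|\Xi\|^4\le2\sum_i(\sum_j\rho_{ij}^2)^2$.

(b) For $b\ge1$, we have $Z(A,b)=S_b+E+N$ with the following properties. The matrix $S_b$ is deterministic, does not depend on $A$, and satisfies $\|S_b\|_F\le\|S\|_F$. The matrix $E$ depends only on the marks. For fixed vectors $u,v$,
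$$
\mathbb E\|E\|^4\le\frac{C}{n|A|^4},\qquad
\mathbb E\big[(u^\top Nv)^2\mid\text{marks}\big]\le\frac{Cb^2}{n|A|^2}|u|^2|v|^2 .
$$
Moreover, $\lim_{b\to\infty}\limsup_n\|S_b-S\|_F=0$ and $\|S_{\log n}-S\|_F\to0$.

Let $\mathcal F_0$ be generated by all the marks and by the entries with mark in $[0,\tau)$. Let $\Pi_n$ be the conditional expectation on $L^2[0,1]$ given the classes of Step 1, pulled back by the labeling. The next two lemmas show that some candidate extracts almost all the information.

**Lemma 4.3 (Classes).** For every $\phi\in L^2(\mathcal G)$, $\Pi_n\phi\to\phi$ in $L^2$, in probability.

**Lemma 4.4 (Scores).** Fix $\Lambda>0$. There are $\mathcal G\otimes\mathcal G$-measurable kernels $0\le J_k\uparrow\mathcal I\wedge\Lambda$ with the following property. Fix $k$ and $\alpha$, and put $J=(1-\alpha)J_k$. For large $n$ there are $\mathcal F_0$-measurable admissible weights for which the matrices
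$$
\bar F=\mathbb E[F\mid\mathcal F_0],\qquad W=F-\bar F,\qquad \sigma_{ij}=n\,\mathbb E[W_{ij}^2\mid\mathcal F_0]
$$
and an $\mathcal F_0$-measurable symmetric matrix $a$ satisfy:

(a) the entries of $a$ and $\sigma$ are uniformly bounded;

(b) $\|\bar F-a\circ S\|_F\to0$ and $\max_{i,j}n\,\mathbb E[W_{ij}^4\mid\mathcal F_0]\to0$, uniformly;

(c) $a\Rightarrow J$ and $\sigma\Rightarrow v$ in probability, for a $\mathcal G\otimes\mathcal G$-measurable kernel $0\le v\le J$.

We build an approximate inverse of the noise part of $H$ from self-avoiding walks. Let $W$ be symmetric with zero diagonal and independent centered entries. Suppose that $\sigma_{ij}=n\mathbb EW_{ij}^2$ is bounded and that $\max_{i,j} n\mathbb EW_{ij}^4\to0$. Let $\mathsf D$, $G_i$ and $G_i^{-1}$ be bounded symmetric $r\times r$ matrices. For $y\in(\mathbb R^r)^n$, define
$$
(R_\ell y)_i=\sum_{\substack{i_0=i,\,i_1,\dots,i_\ell\\ \text{distinct}}}W_{i_0i_1}\cdots W_{i_{\ell-1}i_\ell}\;G_{i_0}\mathsf DG_{i_1}\cdots\mathsf DG_{i_\ell}\,y_{i_\ell},\qquad R_{-1}=0,
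$$
and
$$
O_i=\frac1n\sum_j\sigma_{ij}\mathsf DG_j\mathsf D,\qquad (\mathcal L_nZ)_i=\frac1n\sum_j\sigma_{ij}\,G_i\mathsf DZ_j\mathsf DG_i .
$$

**Lemma 4.5 (Walks).** Fix $\ell\geq 0$. The following hold uniformly over deterministic $y,y'$.

(a) $\mathbb E(R_\ell y)_i(R_{\ell'}y)_i^\top$ is zero if $\ell'\ne\ell$, and is $\preceq(\mathcal L_n^\ell(Gyy^\top G))_i$ if $\ell'=\ell$.

(b) If $\ell\ge1$, then $\mathbb E\langle y',R_\ell y\rangle^2\le C|y|^2|y'|^2/n$.

(c) $(W\otimes\mathsf D)R_\ell=\operatorname{diag}(G_i^{-1})R_{\ell+1}+\operatorname{diag}(O_i)R_{\ell-1}+\mathcal E_\ell$, where $\mathbb E|\mathcal E_\ell y|^2=o(1)|y|^2$.

Step 3 of the algorithm loses almost none of the signal.

**Lemma 4.6 (Dimension reduction).** Fix $\alpha$ and $b$. There is $c=c(\alpha,b)>0$ with the following property. Let $V_0$ be determined by the marks and by the entries with mark in $[0,1-\alpha)$. Outside an event of probability $2\alpha+o(1)$, the bound $\dim V_0\le cn$ implies
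$$
\dim V_{j_n}\le n^{1/20},\qquad d_r\|(P_{V_0}-P_{V_{j_n}})U\|_F^2\le2r\big(8\alpha+2\|S_b-S\|\big).
$$

The last lemma is used for the lower bounds.

**Lemma 4.7 (Sampling).** Let $(\xi_i,x_i)$ be i.i.d., with $\xi_i$ uniform, $\mathbb E|x_i|^4<\infty$ and $\mathbb E[x_ix_i^\top\mid\xi_i]=\Sigma(\xi_i)$. Label the indices in increasing order of $\xi_i$. For each kernel $K\in L^2$, the matrix $(K(\xi_i,\xi_j))_{i\ne j}$ converges to $K$ in $L^2$ almost surely. Almost surely, the models with rows $x_i$ and noise laws $\nu_{\xi_i\xi_j}$ satisfy Assumptions A and B and converge to the prescribed limit.

### 4.2 Proof of Proposition 2.3

Fix $\Lambda$. The other parameters $k,\alpha,b,\eta,L$ are also independent of $n$ and will be chosen later. Constants $C$ may depend on $\Lambda$ and on the sequence of models, but not on these other parameters. Take $J$, $v$ and the weights from Lemma 4.4, and put $\epsilon=\eta^{4/3}$.

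**Step 1: a regularized fixed point.** Let $\chi$ be the indicator of a sublevel set of $\|\Sigma(\xi)\|$, so large that $\|(1-\chi)\Sigma\|_{L^2}\le\epsilon^2$. Put $\Sigma'=\chi\Sigma+\epsilon^2I$. Iterating as in (2.1), we obtain a $\mathcal G$-measurable solution of
$$
Q'=\Psi(\Sigma',\Gamma),\qquad\Gamma=\mathcal K_JQ'+\epsilon I .
$$
Let $G=(\Sigma'^{-1}+\Gamma)^{-1}=\Sigma'-Q'$, $\Theta=\chi\Gamma$ and $\mathcal LZ=G(\mathcal K_vZ)G$. Then $\|\Gamma\|\le C$, $\|G\|\le1/\epsilon$, and $G^{-1}$ is bounded. Since $v\le J$,
$$
Q'=G\Gamma\Sigma'=G\Gamma G+G\Gamma\Sigma'\Gamma G\succeq\mathcal LQ'+\epsilon G^2+G\Theta\Sigma\Theta G .
$$
The map $\mathcal L$ preserves the order, so iteration gives
$$
\sum_{\ell\ge0}\mathcal L^\ell(G\Theta\Sigma\Theta G)\preceq Q',\qquad\sum_{\ell\ge0}\mathcal L^\ell(G^2)\preceq Q'/\epsilon. \tag{4.2}
$$
Also, uniformly in $\xi$,
$$
G\Theta\Sigma=Q'-\epsilon^2G\Gamma=Q'+O(\epsilon). \tag{4.3}
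$$

**Step 2: the candidate.** Take $\varrho=r$. Obtain $\mathsf D$ and $B_i$ by rounding $D$ and $\Pi_n(G^{-1}+\mathcal K_vG)$ to $\mathbb G$. Let $G_i$ and $\Theta_i$ be the values of $\Pi_nG$ and $\Pi_n\Theta$.

The finitely many convergences that we need from Lemmas 4.3 and 4.4 hold uniformly on an $\mathcal F_0$-measurable event of probability $1-o(1)$. Off this event we set $M=0$. On it, we condition on $\mathcal F_0$. The matrices $\Delta_i=B_i-G_i^{-1}-O_i$ are then bounded and tend to zero in $L^2$. Define
$$
R=\sum_{\ell=0}^LR_\ell,\qquad y_i=\Theta_ix_i,\qquad z=Ry,
$$
and let $M_0$ be the matrix with rows $z_i^\top/\sqrt n$.

For a constant matrix $Z$, the adjoint iterate $(\mathcal L_n^*)^\ell Z$ is bounded and converges in $L^2$ to the $\mathcal G$-measurable function $(\mathcal L^*)^\ell Z$. Since $xx^\top$ is bounded in $L^2$, Definition 2.1 gives
$$
\frac1n\sum_i(\mathcal L_n^\ell(Gyy^\top G))_i\to\int\mathcal L^\ell(G\Theta\Sigma\Theta G),\qquad
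\frac1n\sum_i(\mathcal L_n^\ell(G^2))_i\to\int\mathcal L^\ell(G^2). \tag{4.4}
$$
Apply Lemma 4.5(a) to $y$, and also sum it over a basis of $(\mathbb R^r)^n$. With (4.2), we obtain
$$
\mathbb EM_0^\top M_0\preceq\int Q'+o(1)I,\qquad\limsup_n\frac1n\mathbb E\|R\|_F^2\le\frac C\epsilon. \tag{4.5}
$$

**Step 3: an approximate inverse.** Let $H_1=\operatorname{diag}(B_i)-W\otimes\mathsf D$, so that $H=H_1-\bar F\otimes\mathsf D$. By Lemma 4.5(c), the sum over $\ell$ telescopes:
$$
H_1R-I=\operatorname{diag}(\Delta_i)R-\operatorname{diag}(G_i^{-1})R_{L+1}+\operatorname{diag}(O_i)R_L-\sum_{\ell\le L}\mathcal E_\ell .
$$
By Lemma 4.5(a), $\mathbb E|z_i|^2=O(1+|x_i|^2)$, and each block row of $R$ has bounded expected squared norm. So the first and last terms have expected squared norm $o(n)$, both in Frobenius norm and when applied to $y$. By (4.4), the two middle terms are controlled by the terms of index $L$ and $L+1$ in the convergent series (4.2). We can therefore fix $L$ so that
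$$
\limsup_n\frac1n\,\mathbb E\big(\|H_1R-I\|_F^2+|H_1z-y|^2\big)\le\epsilon^2. \tag{4.6}
$$

If $P$ is the spectral projection of $H_1$ onto $[-2\eta,2\eta]$, then
$$\|P\|_F\le\|PH_1R\|_F+\|H_1R-I\|_F\le 2\eta\|R\|_F+\|H_1R-I\|_F.$$
As $\eta^2=\epsilon^{3/2}$, the expected rank of $P$ is at most $C\sqrt\epsilon\,n$ for large $n$. The matrix $\bar F\otimes\mathsf D$ has bounded Frobenius norm, so it has boundedly many singular values above $\eta$. By Weyl's inequality for singular values,
$$
\mathbb E\dim V_0\le C\sqrt\epsilon\,n\qquad\text{for large }n. \tag{4.7}
$$

**Step 4: $z$ is almost a null vector of $H$.** The $i$-th block of $((a\circ S)\otimes\mathsf D)z$ is
$$
\mathsf D\Big(\frac1n\sum_ja_{ij}z_jx_j^\top\Big)Dx_i .
$$
By Lemma 4.5(b), the walks of length $\ell\ge1$ contribute a term of mean square $O(1/n)$ to the bracket, uniformly in $i$. The remaining part of the coefficient of $x_i$ is
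$$\mathsf D\Big(\frac1n\sum_ja_{ij}G_j\Theta_jx_jx_j^\top\Big)D.$$
This is bounded, and it converges in $L^2$ to $\mathcal K_J(G\Theta\Sigma)$. To see this, replace $a$ by $J$ using $a\Rightarrow J$, and then apply Definition 2.1 to the $\mathcal G$-measurable function $J(\xi,\cdot)G\Theta$.

By (4.3), $\Theta-\mathcal K_J(G\Theta\Sigma)=(\chi-1)\Gamma+O(\epsilon)$. Together with (4.6) and Lemma 4.4(b), this gives
$$
\limsup_n\frac1n\mathbb E|Hz|^2\le C\epsilon^2+C\int(1-\chi)\operatorname{tr}\Sigma\le C\epsilon^2 .
$$
The component of $z$ outside the spectral subspace of $H$ for $[-\eta,\eta]$ has norm at most $|Hz|/\eta$. Hence
$$
\limsup_n\mathbb E\|(I-P_{V_0})M_0\|_F^2\le C\sqrt\epsilon. \tag{4.8}
$$
The computation of the bracket, with $a_{ij}$ replaced by $1$, also gives
$$
M_0^\top U\to\int G\Theta\Sigma=\int Q'+O(\epsilon)\qquad\text{in probability}. \tag{4.9}
$$

**Step 5: conclusion.** By (4.7), the conclusions of Lemma 4.6 hold outside an event of probability $2\alpha+C\sqrt\epsilon/c(\alpha,b)+o(1)$. When they hold, $V_{j_n}\subset V$, and we set $M=P_{V_{j_n}}M_0$. Otherwise we set $M=0$. Then $M^\top M\preceq M_0^\top M_0$ always, and on the good event
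$$
\|U^\top M-U^\top M_0\|\le C\|(I-P_{V_0})M_0\|+C(\alpha+\|S_b-S\|)^{1/2}\|M_0\| .
$$
By Lemma 4.1(a), $\int Q'\to\int Q_{\mathcal I\wedge\Lambda}$ as $(k,\alpha,\eta)\to(\infty,0,0)$ in any manner. Choose first $\Lambda$ large, then $k$, $1/\alpha$ and $b$ large, and then $1/\eta$ large. The proposition follows from (4.5), (4.8), (4.9) and Markov's inequality. ∎

### 4.3 Proofs of Theorem 2.2 and Corollary 2.7

Write $\bar S=S_{\log n}$ and $Z_p=\bar S+E_p+N_p$. Given the marks, $V,N_1,N_2,N_3$ are independent.

**The risk.** By Lemma 4.2,
$$
\mathbb E\|\widehat S-P_VSP_V\|_F^2\le3\|\bar S-S\|_F^2+3n^{1/10}\,\mathbb E\|E_1\|^2+Cn^{-4/5}\log^4n\to0. \tag{4.10}
$$
Let $\Omega=U^\top P_VU$. Then $\|P_VSP_V-S\|_F^2=\|S\|_F^2-\operatorname{tr}(D\Omega D\Omega)$. For $M$ as in Proposition 2.3, expanding $(P_VU-M)^\top(P_VU-M)\succeq0$ gives
$$\Omega\succeq U^\top M+M^\top U-M^\top M.$$
Use this when $\|U^\top M-\bar Q\|\le\delta$, and use $\Omega\succeq0$ otherwise. Since $\bar Q\preceq I$, we get $\mathbb E\Omega\succeq\bar Q-5\delta I$. The bound on the risk now follows from
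$$\operatorname{tr}(D\Omega D\Omega)\ge2\operatorname{tr}(D\bar QD\Omega)-\operatorname{tr}(D\bar QD\bar Q).$$

**The spikes.** We claim that
$$
\|P_V(Z_1\cdots Z_p-\bar S^p)P_V\|=O_{\mathbb P}(n^{-1/5}),\qquad p\le3. \tag{4.11}
$$
Expand the product. The terms without a factor $N_j$ are handled by $\|E_j\|=O_{\mathbb P}(n^{-1/4}\log n)$. For the other terms, condition on the marks and on $V$. Apply Lemma 4.2(b) to one factor $N_j$, and its consequence $\mathbb E|N_ju|^2\le C|u|^2\log^4n$ to any others. Each matrix element in an orthonormal basis of $V$ then has second moment at most $n^{-1}\log^Cn$. There are at most $n^{1/5}$ elements, and (4.11) follows.

By (4.11) and the Courant–Fischer theorem, $\widehat d_k$ is within $o_{\mathbb P}(1)$ of the positive part of
$$
\max_{V'\subset V,\ \dim V'=k}\ \ \min_{0\ne u\in V'}\ \frac{u^\top\bar S^3u}{|\bar Su|^2+\tau|u|^2}. \tag{4.12}
$$
If (4.12) is positive, then $\bar S$ is injective on the maximizing $V'$. Testing $\bar S$ on the space $\bar SV'$ shows that (4.12) is at most $\lambda_k(\bar S)=d_k+o(1)$. This proves the upper bound.

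For the lower bound, suppose $d_k^+>0$. Let $e$ range over the span of the eigenvectors for $d_1^+,\dots,d_k^+$ in the range of $\bar Q$. Put $u=M\bar Q^{-1}e$, with the inverse taken on that range. With probability at least $1-\delta$, we have $|U^\top u-e|\le C\delta|e|$ for all such $e$. For small $\delta$, these vectors $u$ thus form a $k$-dimensional subspace of $V$. Since $\|M\|=O_{\mathbb P}(1)$, the ratio in (4.12) is then at least
$$
\frac{e^\top D^3e}{e^\top D^2e}-C\delta-o_{\mathbb P}(1)\ge d_k^+-C\delta-o_{\mathbb P}(1).
$$
As $\delta$ is arbitrary, Theorem 2.2 follows. ∎

**The correlation.** If $\bar Q$ is invertible, then $\Omega\succeq U^\top MM^\top U/\|M\|^2$ shows that $\|\Omega^{-1}\|=O_{\mathbb P}(1)$. By (4.10), $\|A_a^{-1}\|=O_{\mathbb P}(1)$ and $A_a=\Phi_a^\top S_a\Phi_a+o_{\mathbb P}(1)$. The proof of (4.11) gives $A_{12}=\Phi_1^\top S_1S_2\Phi_2+o_{\mathbb P}(1)$. Since $S_a$ has rank $r_a$,
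$$S_a\Phi_a(\Phi_a^\top S_a\Phi_a)^{-1}\Phi_a^\top S_a=S_a.$$
So the numerator in Corollary 2.7 is $\operatorname{tr}S_1S_2+o_{\mathbb P}(1)$, and Theorem 2.2 handles the denominator. ∎

### 4.4 Proof of Proposition 2.5

By Lemma 4.7 and Theorem 2.2, the risk of $\widehat S$ given $(\xi_i,x_i)_i$ has upper limit at most $\mathfrak R$, almost surely. By (4.10) and Lemma 4.2(a), this risk is at most $C(1+n^{-1}\sum_i|x_i|^4)$, which is uniformly integrable. Hence $\limsup_n\mathbb E\|\widehat S-S\|_F^2\le\mathfrak R$. It remains to bound the risk of the oracle from below.

**Step 1: pinning.** Keep the scale $\sqrt nY_{ij}=x_i^\top Dx_j/\sqrt n+\sqrt nX_{ij}$ fixed, and vary the number of indices. Consider $N$ *free* indices, including $1$, and $q$ *pinned* indices. Let $\mathcal F_{q,N}$ be generated by their types, the entries between them, and the values $x_j$ at the pinned indices. Put $g(q,N)=\mathbb E|\mathbb E[x_1\mid\mathcal F_{q,N}]|^2$. Then
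$$
g(q,N)\le g(q,N+1)\le g(q+1,N)\le r .
$$
So there is $q\le\sqrt n$ with $g(q+2,n-1)-g(q,n-1)\to0$.

Let $\mathcal F=\mathcal F_{q,n}$, with free indices $1,\dots,n$. It contains the information of the oracle. Let $\mathcal F^+$ be obtained by adding a free index $0$. Write
$$\mu_j=\mathbb E[x_j\mid\mathcal F],\qquad \mu_j^+=\mathbb E[x_j\mid\mathcal F^+],\qquad C_{jk}=\operatorname{Cov}(x_j,x_k\mid\mathcal F).$$
We claim that
$$
\mathbb E|\mu_1^+-\mu_1|^2\to0,\qquad n^{-2}\sum_{j,k}\mathbb E\|C_{jk}\|_F^2\to0. \tag{4.13}
$$
The first quantity is $g(q,n+1)-g(q,n)$. For the second, $C_{12}=\operatorname{Cov}(\mathbb E[x_1\mid\mathcal F,x_2],x_2\mid\mathcal F)$, so
$$(\mathbb E\|C_{12}\|_F)^2\le r\,\big(g(q+1,n-1)-g(q,n)\big)\to0.$$
Moreover, $\|C_{jk}\|_F^2\le\mathbb E[|x_j|^4+|x_k|^4\mid\mathcal F]$ is uniformly integrable. Exchangeability now gives (4.13).

**Step 2: the new row.** The row of index $0$ is
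$$
\sqrt nY_{0j}=\frac{x_0^\top D\mu_j}{\sqrt n}+\theta_j+\zeta_j,\qquad\theta_j=\frac{x_0^\top D(x_j-\mu_j)}{\sqrt n},
$$
where $\zeta_j$ has the density $p_j$ of $\nu_{\xi_0\xi_j}$. Given $\mathcal H=\sigma(\mathcal F,\xi_0,x_0)$, the vectors $\theta$ and $\zeta$ are independent. We show that the total variation distance between the conditional laws of $\theta+\zeta$ and $\zeta$ tends to zero in mean.

The clipped score $\psi_j=[-p_j'/p_j]_{\log n}$ is odd, hence centered under $p_j$. Put
$$
\gamma_j=\sup_{0<|u|\le n^{-1/8}}u^{-2}\int_{\mathbb R}\Big(\sqrt{p_j(y-u)}-\sqrt{p_j(y)(1+u\psi_j(y))}\Big)^2dy .
$$
The function $\sqrt{p_j}$ has a derivative in $L^2$, of squared norm $\mathcal I(\xi_0,\xi_j)/4$. Therefore $\gamma_j\le C$, and $\gamma_j\to0$ for each fixed pair of types. It follows that $\mathbb E\sum_j\gamma_j\theta_j^2\le C(\mathbb E\gamma_1^2)^{1/2}\to0$.

Fix $K>0$ and let $\mathcal B=\{|\theta|^2\le K,\ \max_j|\theta_j|\le n^{-1/8}\}$. As $\mathbb E|\theta|^2\le C$ and $\mathbb E\sum_j\theta_j^4\le C/n$, we have $\mathbb P(\mathcal B^c)\le C/K+o(1)$. The squared Hellinger distance is subadditive over products. So on $\mathcal B$ we may replace $\prod_jp_j(y_j-\theta_j)$ by $\prod_jp_j(y_j)(1+\theta_j\psi_j(y_j))$, at an expected cost $o(1)$ in total variation.

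Relative to $\prod_j p_j$, the resulting mixture has density
$$\mathbb E\Big[\mathbf 1_{\mathcal B}\prod_j(1+\theta_j\psi_j(y_j))\,\Big|\,\mathcal H\Big].$$
Under $\prod_jp_j$, this density has mean $\mathbb P(\mathcal B\mid\mathcal H)$. Its variance is at most
$$
\mathbb E\big[\mathbf 1_{\mathcal B}\mathbf 1_{\mathcal B'}(e^{\Upsilon}-1)\mid\mathcal H\big],\qquad \Upsilon=\sum_j\theta_j\theta_j'\int_{\mathbb R}\psi_j^2p_j ,
$$
where $(\theta',\mathcal B')$ is a conditionally independent copy of $(\theta,\mathcal B)$. On $\mathcal B\cap\mathcal B'$ we have $|\Upsilon|\le CK$. By (4.13), $\mathbb E\Upsilon^2\le Cn^{-2}\sum_{j,k}\mathbb E\|C_{jk}\|_F^2\to0$. So the variance tends to zero in mean. Letting $K\to\infty$ proves the claim.

Now condition on $(\mathcal F,\xi_0)$. Once $\theta$ is deleted, the row is a location experiment for $x_0\sim N(0,\Sigma(\xi_0))$, with Fisher information matrix
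$$
\Gamma_n=\frac1n\sum_j\mathcal I(\xi_0,\xi_j)\,D\mu_j\mu_j^\top D .
$$
The van Trees inequality bounds the error covariance of any estimator from below by the inverse of the sum of the prior and the data information matrices [Gill and Levit, 1995]. Apply it to the standard Gaussian vector $x'$ in $x_0=\Sigma(\xi_0)^{1/2}x'$. It shows that the error covariance for $x_0$ is at least $\Sigma(\xi_0)-\Psi(\Sigma(\xi_0),\Gamma_n)$.

For a fixed prior, the minimum mean squared error of each linear function of $x_0$ is uniformly continuous in total variation. To see this, clip the target and the estimator at a large constant. We conclude that
$$
\mathbb E[\mu_0^+\mu_0^{+\top}\mid\mathcal F,\xi_0]\preceq\Psi(\Sigma(\xi_0),\Gamma_n)+o_{\mathbb P}(1)I. \tag{4.14}
$$
The left side is also at most $\Sigma(\xi_0)$.

**Step 3: iteration.** Let $Q^{(k)}$ be the sequence (2.1) for $J=\mathcal I$. For a bounded positive semidefinite function $\phi$, put $T_\phi=n^{-1}\sum_{j=1}^n\mu_j^\top\phi(\xi_j)\mu_j$. We prove by induction on $k$ that, for all such $\phi$,
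$$
T_\phi\le\int\operatorname{tr}(\phi\,Q^{(k)})+o_{\mathbb P}(1). \tag{4.15}
$$
For $k=0$, this follows from Jensen's inequality and the law of large numbers in $L^1$.

Assume (4.15) for $k$. Apply it to $\phi=\mathcal I(\xi,\cdot)Dee^\top D$, for fixed $\xi$ and $e\in\mathbb R^r$. The pinned indices contribute $o_{\mathbb P}(1)$ to $\Gamma_n$, and $\xi_0$ is independent of $\mathcal F$. Hence $\Gamma_n\preceq(\mathcal K_{\mathcal I}Q^{(k)})(\xi_0)+o_{\mathbb P}(1)I$. The right side of (4.14) is therefore at most $Q^{(k+1)}(\xi_0)+o_{\mathbb P}(1)I$.

Fix $\phi$. Let $c=\int\operatorname{tr}(\phi\,Q^{(k+1)})$ and $\beta(u)=(u-c)_+\wedge1$. Let $T_\phi^+$ be the analogue of $T_\phi$ for $\mathcal F^+$, averaged over $j=0,\dots,n$. By (4.13), $T_\phi^+-T_\phi\to0$ in $L^1$. Exchangeability of these $n+1$ indices and boundedness in $L^2$ give
$$
\begin{aligned}
\mathbb E\,\beta(T_\phi)T_\phi&=\mathbb E\,\beta(T^+_\phi)\,\mu_0^{+\top}\phi(\xi_0)\mu_0^++o(1)\\
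&=\mathbb E\,\beta(T_\phi)\,\mu_0^{+\top}\phi(\xi_0)\mu_0^++o(1)\le c\,\mathbb E\,\beta(T_\phi)+o(1).
\end{aligned}
$$
The last step uses (4.14) and the independence of $\xi_0$ and $\mathcal F$. Thus $\mathbb E\,\beta(T_\phi)(T_\phi-c)\to0$, which gives (4.15) for $k+1$.

**Step 4: the risk.** Let $\Omega_n=n^{-1}\sum_{j=1}^n\mu_j\mu_j^\top$. Taking constant $\phi$ and $k\to\infty$ in (4.15) gives $\Omega_n\preceq\bar Q+o_{\mathbb P}(1)I$. Also, $\|\Omega_n\|^2\le n^{-1}\sum_j\mathbb E[|x_j|^4\mid\mathcal F]$ is uniformly integrable. Since $n\,\mathbb E[S_{jk}\mid\mathcal F]=\mu_j^\top D\mu_k+\operatorname{tr}DC_{jk}$, (4.13) yields
$$
\mathbb E\|\mathbb E[S\mid\mathcal F]\|_F^2=\mathbb E\operatorname{tr}(D\Omega_nD\Omega_n)+o(1)\le\operatorname{tr}(D\bar QD\bar Q)+o(1).
$$
As $\mathbb E\|S\|_F^2\to\operatorname{tr}D^2$, the risk of the oracle is at least $\mathfrak R-o(1)$. ∎

### 4.5 Proof of Theorem 2.4

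**Part (a).** Project $\widetilde S$ onto the Frobenius ball of radius $2\|D\|_F$. Under Assumption A, this does not increase the loss for large $n$. In the sampled model, the risks given $(\xi_i,x_i)_i$ are then uniformly integrable. The noise laws are functions of the types, so by Proposition 2.5 the means of these risks have lower limit at least $\mathfrak R$. By the reverse Fatou lemma, the risks have upper limit at least $\mathfrak R$ with positive probability. By Lemma 4.7, almost every realization is a sequence of models with the given limit.

**Part (b).** Fix a typical realization of the types. Let $x_{il}=\sqrt{s(\xi_i)}\,\varepsilon_{il}$, with independent uniform signs $\varepsilon_{il}$. Put
$$
\theta^{(l)}_{ij}=d_l\sqrt{s(\xi_i)s(\xi_j)/n},\qquad c^{(l)}_{ij}=(\theta_{ij}^{(l)})^2\,\mathcal I(\xi_i,\xi_j)\quad(i\neq j),\qquad c^{(l)}_{ii}=0.
$$
By Lemma 4.7, $\|c^{(l)}\|_F=O(1)$, and $\|c^{(l)}\|\to d_l^2/d_\star^2<1$ for $l\ge k$.

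For a nonnegative symmetric matrix $c$ with zero diagonal and $\|c\|<1$,
$$
\mathbb E\prod_{i<j}(1+\varepsilon_i\varepsilon_jc_{ij})\le\exp\Big(\sum_{\ell\ge3}\operatorname{tr}c^\ell\Big)\le\exp\frac{\|c\|_F^2}{1-\|c\|}. \tag{4.16}
$$
Indeed, the left side is the sum of the weights $\prod c_{ij}$ of all graphs with even degrees, and each such graph is an edge-disjoint union of cycles. This expansion also shows that the left side increases in each $c_{ij}$.

Consider case (S). For $k-1\le p\le r$, let $\mathbb P_p$ be the law of
$$
\sqrt nY_{ij}=\sum_{l\le p}\theta_{ij}^{(l)}\varepsilon_{il}\varepsilon_{jl}+\sum_{l>p}\theta_{ij}^{(l)}\varepsilon_{ijl}+\zeta_{ij},
$$
where $\zeta_{ij}\sim\nu_{\xi_i\xi_j}$ and the $\varepsilon_{ijl}$ are further independent signs. The last two terms form a symmetric noise. Its limit is still $\nu$, because $n^{-2}\sum_{i,j}(\theta_{ij}^{(l)})^2\to0$. So $\mathbb P_r$ and $\mathbb P_{k-1}$ are mixtures of admissible sequences for the two hypotheses.

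Condition on the signs $\varepsilon_{il}$ with $l<p$. Under $\mathbb P_{p-1}$ the entries are independent, with densities $(p_++p_-)/2$. Here $p_\pm$ are the shifts by $\pm\theta_{ij}^{(p)}$ of a density with Fisher information at most $\mathcal I(\xi_i,\xi_j)$. The likelihood ratio of $\mathbb P_p$ to $\mathbb P_{p-1}$ is
$$\mathbb E_\varepsilon\prod_{i<j}(1+\varepsilon_i\varepsilon_jg_{ij}),\qquad g_{ij}=\frac{p_+-p_-}{p_++p_-}(\sqrt nY_{ij}).$$
Under $\mathbb P_{p-1}$, each $g_{ij}$ is centered, and
$$
\mathbb Eg_{ij}^2\le\int_{\mathbb R}(\sqrt{p_+}-\sqrt{p_-})^2\le c_{ij}^{(p)} .
$$
By (4.16), the likelihood ratio has a bounded second moment. Thus $\mathbb P_p(A)\le C\,\mathbb P_{p-1}(A)^{1/2}$ for every event $A$ and every $p\geq k$. So $\mathbb P_r$ is contiguous to $\mathbb P_{k-1}$. A test that is consistent along all admissible sequences would separate these two mixtures, by dominated convergence. This is a contradiction.

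In case (V), take $\zeta_{ij}\sim N(0,t(\xi_i,\xi_j))$ and omit the sum over $l>p$. The noise law is then the same under all the $\mathbb P_p$. With $c=c^{(p)}$, the second moment is
$$
\mathbb E\exp\Big(\sum_{i<j}\varepsilon_i\varepsilon_jc_{ij}\Big)=\prod_{i<j}\cosh c_{ij}\cdot\mathbb E\prod_{i<j}(1+\varepsilon_i\varepsilon_j\tanh c_{ij}).
$$
This is bounded by (4.16), and the same conclusion follows. For Gaussian noise, this last bound is close to that of De and Kunisky [2025]. ∎

## Appendix: Proofs of Lemmas

### A.1 Proof of Lemma 4.1

We first prove a uniqueness statement: *if $Q\succeq 0$ solves $Q=\Psi(\Sigma,\mathcal K_JQ)$ and $\|\mathcal A_{J,G}\|\le1$ for $G=\Sigma-Q$, then $Q=Q_J$.*

We have $Q\preceq Q_J$, so $\Gamma'=\mathcal K_J(Q_J-Q)\succeq0$. The identity
$$\Psi(\Sigma,\Gamma+\Gamma')-\Psi(\Sigma,\Gamma)=\Psi(\Sigma-\Psi(\Sigma,\Gamma),\Gamma')$$
is immediate for invertible $\Sigma$ and extends by continuity. It gives $Q_J-Q=G^{1/2}ZG^{1/2}$, where
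$$Z=A(I+A)^{-1},\qquad A=G^{1/2}\Gamma'G^{1/2}=\mathcal A_{J,G}Z.$$
Thus $\|A\|_{L^2}\le\|Z\|_{L^2}$. But $\|Z\|_F<\|A\|_F$ wherever $A\ne0$. So $A=0$ and $Q=Q_J$.

(a) Since $0\preceq Q_k\preceq\Sigma_k$, every subsequence has a further subsequence along which $Q_k$ converges weakly in $L^2$, say to $Q$. Then $\mathcal K_{J_k}Q_k\to\mathcal K_JQ$ a.e. By the equation and dominated convergence, $Q_k\to Q$ in $L^2$, and $Q=\Psi(\Sigma,\mathcal K_JQ)$.

Put $G_k=\Sigma_k-Q_k$ and $\mathcal A_k=\mathcal A_{J_k,G_k}$. The identity in Step 1 of Section 4.2 gives $G_k(\mathcal K_{J_k}Q_k)G_k\preceq Q_k$. This says that $\mathcal A_kZ_k\preceq Z_k$ for $Z_k=G_k^{-1/2}Q_kG_k^{-1/2}$. Because $\epsilon_k>0$, the function $Z_k$ is bounded and has a bounded inverse.

Since $\mathcal A_k$ preserves the order, $\mathcal A_k^\ell Z$ is bounded in $\ell$ for every bounded $Z$. Such $Z$ are dense, so $\|\mathcal A_k\|\le1$ by the spectral theorem. Now $G_k^{1/2}\to(\Sigma-Q)^{1/2}$ in $L^4$, so $\mathcal A_k\to\mathcal A_{J,\Sigma-Q}$ in Hilbert–Schmidt norm. The uniqueness statement gives $Q=Q_J$.

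Approximating sequences as in (a) always exist. We have therefore also shown that
$$
\|\mathcal A_{J,\Sigma-Q_J}\|\le1. \tag{A.1}
$$

(b) If $Q_J=0$, use (A.1). If $\|\mathcal A_{J,\Sigma}\|\le1$, apply the uniqueness statement to $Q=0$.

(c) Let $\mathcal N=\ker\int Q_J$ and $e\in\mathcal N$. Then $Q_J(\xi)e=0$ a.e. By the formula for $\Psi$, this forces $(\mathcal K_JQ_J)(\xi)\Sigma(\xi)e=0$. As $J>0$, we get $D\Sigma(\xi)e\in\mathcal N$ a.e. Integrating gives $De\in\mathcal N$.

Now let $e\in\mathcal N$ be a unit eigenvector of $D$ with eigenvalue $d$. Put $G=\Sigma-Q_J$, $s=e^\top\Sigma e$ and $Z=s^{-1/2}G^{1/2}ee^\top G^{1/2}$, with $Z=0$ where $s=0$. Then $Ge=\Sigma e$ and $\|Z\|_{L^2}=1$. By (A.1) and the Cauchy–Schwarz inequality,
$$
1\ge\iint J\,\frac{(e^\top\Sigma(\xi)D\Sigma(\xi')e)^2}{\sqrt{s(\xi)s(\xi')}}\ge\frac{d^2}{\iint J^{-1}\sqrt{s(\xi)s(\xi')}}\ge\frac{d^2}{\|1/J\|}.\qquad∎
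$$

### A.2 Proof of Lemma 4.2

(a) Use $\|\Xi\|^4\le\operatorname{tr}\Xi^4$. The term $\Xi_{ij}\Xi_{jk}\Xi_{kl}\Xi_{li}$ has mean zero unless $i=k$ or $j=l$.

(b) Let $S_b=\mathbb EZ(A,b)$ and $E=\mathbb E[Z(A,b)\mid\text{marks}]-S_b$. In case (V), $S_b$ equals $S$ off the diagonal. In case (S), the function $u\mapsto\mathbb E[X_{ij}+u]_{b/\sqrt n}$ vanishes at $0$ and has derivative $\mathbb P(|X_{ij}+u|<b/\sqrt n)$ a.e. So for $i\ne j$,
$$
(S_b)_{ij}=(1-\pi_{ij})S_{ij},\qquad0\le\pi_{ij}\le\mathbb P(|X_{ij}|+|S_{ij}|\ge b/\sqrt n).
$$
By (4.1) and the Cauchy–Schwarz inequality, $\|S_b-S\|_F^2\le C(n^{-2}\sum\pi_{ij})^{1/2}+C/n$. The claims about $S_b$ now follow from Assumption B and $\|S\|_F=O(1)$.

The bound on $E$ follows from (a) and (4.1), since $|E_{ij}|\le|S_{ij}|/|A|$. Given the marks, the entries of $N$ are independent and centered, with variance at most $Cb^2/(n|A|^2)$. This gives the bound on $N$. ∎

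### A.3 Proof of Lemma 4.3

Let $\mathsf K_l=t$ in case (V), and $\mathsf K_l=\nu[h_l]$ in case (S). The function $h_l$ is bounded by $\log n$ and has Lipschitz constant $O(\sqrt{\log n})$. The shifts $\sqrt nS_{ij}$ have mean square $O(1/n)$. Hence $\mathbb EK_l\Rightarrow\mathsf K_l$, where in case (V) we also use uniform integrability. By Lemma 4.2(a), $K_l\Rightarrow\mathsf K_l$ in probability.

Let $\mathcal C$ be the set of $\phi\in L^2$ for which $\Pi_n\phi\to\phi$ in probability. It is a closed subspace that contains the constants. It is closed under $\phi\mapsto|\phi|$, because $|\Pi_n\phi|$ is constant on classes. Therefore $\mathcal C=L^2(\mathcal G')$ for some $\sigma$-field $\mathcal G'$.

Let $(\lambda_i,\phi_i)$ be the eigenpairs of the kernel $K_l$, in order of decreasing modulus and normalized in $L^2$. The function $\lambda_i\phi_i=K_l\phi_i$ is within $o_{\mathbb P}(1)$ in $L^2$ of $\mathsf K_l\phi_i$, which is uniformly bounded. So the rounding in Step 1 changes it by $o_{\mathbb P}(1)$. For $\phi\in L^2$ and fixed $j$, Weyl's inequality gives
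$$
\Big\|\mathsf K_l\phi-\sum_{i\le j}\langle\phi_i,\phi\rangle\lambda_i\phi_i\Big\|_{L^2}\le\big(j^{-1/2}\|\mathsf K_l\|_{L^2}+o_{\mathbb P}(1)\big)\|\phi\|_{L^2}.
$$
Thus the range of $\mathsf K_l$ lies in $\mathcal C$. This settles case (V).

In case (S), the eigenfunction expansion shows that each $\mathsf K_l$ is $\mathcal G'\otimes\mathcal G'$-measurable. These kernels are the characteristic function of $\nu$ at the rationals. By continuity and Fourier inversion, every $\nu[f]$ is $\mathcal G'\otimes\mathcal G'$-measurable as well. Hence $\mathcal G\subset\mathcal G'$ up to null sets. ∎

### A.4 Proof of Lemma 4.4

We use two facts about uniformly bounded matrices $A_n\Rightarrow A$.

- If $A_n$ is deterministic, then $\mathbf 1^{[4\tau,1-\alpha)}\circ A_n\Rightarrow(1-\alpha)A$ in probability. This follows from Lemma 4.2(a).
- If $w_n\to w$ in $L^2$ and the $w_n$ are uniformly bounded, then $w_n\circ A_n\Rightarrow wA$. Indeed, up to a small error in Hilbert–Schmidt norm, $w_n$ can be replaced by a fixed finite sum of products $\phi(\xi)\phi'(\xi')$ of bounded functions.

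In each case we construct bounded $\mathcal G\otimes\mathcal G$-measurable kernels $w^*_l$, which vanish for $l>k$. We obtain $w_l$ by rounding $(\Pi_n\otimes\Pi_n)w_l^*$ to $\mathbb G$. By Lemma 4.3, $w_l\to w^*_l$ in $L^2$, in probability. Write $\mathbf 1$ for the mask in (2.3).

*Case (V).* Let $J_k=w^*_1=\mathcal I\wedge\Lambda$, and let the other weights vanish. Then $F=\mathbf 1\circ w_1\circ[Y]_1$. For large $n$ we have $|S_{ij}|\le1/2$, so
$$
|[Y_{ij}]_1-Y_{ij}|\le|X_{ij}|\mathbf 1\{|X_{ij}|>1/2\},\qquad|[Y_{ij}]_1-S_{ij}|\le|X_{ij}|\wedge2 .
$$
By uniform integrability, the first bound has first and second moments $o(1/n)$, and the second has fourth moment $o(1/n)$, uniformly in $i,j$. The lemma follows with $a=\mathbf 1\circ w_1$ and $v=(1-\alpha)J_k^2\,t\le J$.

*Case (S).* The Fisher information of a law $\nu$ equals $\sup\int(2f'-f^2)\,d\nu$ over $f\in C_c^1(\mathbb R)$ [Huber, 1981, Section 4.4]. For symmetric $\nu$, replacing $f$ by its odd part does not decrease the integral. By periodization and Fejér summation, an odd $f\in C_c^1$ and its derivative are bounded pointwise limits of functions $f_l$ and their derivatives. Hence
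$$\mathcal I=\sup_l\nu[2f_l'-f_l^2].$$

Let $J_k=\Lambda\wedge\max_{l\le k}\nu[2f_l'-f_l^2]$, which is nonnegative because $f_1=0$. Put $w_l^*=J_k/\nu[f_l']$ where $J_k>0$ and $l$ is the first maximizer, and $w_l^*=0$ elsewhere. Then $0\le w_l^*\le2$. The inequality $(2u-u')u'\le u^2$ gives
$$
\sum_lw_l^*\,\nu[f_l']=J_k,\qquad\sum_{l,l'}w_l^*w_{l'}^*\,\nu[f_lf_{l'}]\le J_k .
$$

Put $f_{ij}=\sum_lw_{l,ij}f_l$ and $a_{ij}=\mathbf 1_{ij}\,\mathbb E[f_{ij}'(\sqrt nX_{ij})\mid\mathcal F_0]$. The functions $f_{ij}$ are odd and uniformly bounded in $C^2$. Taylor's formula gives $|\bar F_{ij}-a_{ij}S_{ij}|\le C\sqrt nS_{ij}^2$. By (4.1), $\|\bar F-a\circ S\|_F^2=O(1/n)$. Also $|W_{ij}|\le Cn^{-1/2}$, and
$$\sigma_{ij}=\mathbf 1_{ij}\,\mathbb E[f_{ij}(\sqrt nX_{ij})^2\mid\mathcal F_0]+O(\sqrt n|S_{ij}|).$$
The two facts above now give (c). ∎

### A.5 Proof of Lemma 4.5

Attach a centered function of $W_e$ to each edge $e$ of a set of edges, and take the product. Products over different edge sets are orthogonal. So if each edge set occurs at most twice in a sum of such products, the second moment of the sum is at most twice the sum of the second moments.

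(a) A self-avoiding path from $i$ is determined by its edge set. The second moment is therefore a sum of positive semidefinite terms, one for each path. Dropping the requirement that the vertices be distinct gives $\mathcal L_n^\ell(Gyy^\top G)$.

(b) Each edge set comes from two oriented paths. There are at most $n^{\ell-1}$ paths between given endpoints, and each has second moment $O(n^{-\ell})$.

(c) The $i$-th block of $(W\otimes\mathsf D)R_\ell y$ is a sum over walks $(i,i_0,\dots,i_\ell)$ in which $i_0,\dots,i_\ell$ are distinct and $i_0\ne i$. The walks that do not return to $i$ give $G_i^{-1}(R_{\ell+1}y)_i$.

The walks with $i_1=i$ give the sum defining $(R_{\ell-1}y)_i$, with the term of each path $\gamma$ multiplied on the left by $\sum_{k\notin\gamma}W_{ik}^2\mathsf DG_k\mathsf D$. This factor equals
$$
O_i-\frac1n\sum_{k\in\gamma}\sigma_{ik}\mathsf DG_k\mathsf D+\sum_{k\notin\gamma}\Big(W_{ik}^2-\frac{\sigma_{ik}}n\Big)\mathsf DG_k\mathsf D .
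$$
The first term gives $O_i(R_{\ell-1}y)_i$. The second contributes a vector of mean square norm $O(n^{-2})|y|^2$. In the contribution of the third, each edge set occurs at most twice, so its mean square norm is at most $Cn\max_{i,k}\mathbb EW_{ik}^4\,|y|^2=o(1)|y|^2$.

Finally, a walk with $i_p=i$ for some $p\ge2$ has $\ell+1$ distinct edges and $\ell+1$ distinct vertices. At most two such walks from $i$ share an edge set. Summed over $i$, at most $\ell n^\ell$ of them end at a given vertex. So they contribute a vector of mean square norm $O(n^{-1})|y|^2$. ∎

### A.6 Proof of Lemma 4.6

Constants may depend on $b$. Write $P_j=P_{V_j}$ and $k_j=\dim V_j$, and decompose the held-out matrix of step $j$ as $S_b+E_j+N_j$. Since $\alpha_{j_n}\ge\alpha/(2\log_2n)$, Lemma 4.2 shows that, with probability $1-o(1)$, we have $\|E_j\|\le\alpha_j/2$ for all $j\le j_n$.

Fix $j$, and put $A=P_{j-1}S_bP_{j-1}$ and $N=P_{j-1}N_jP_{j-1}$. Let $P$ project onto the eigenvectors of $A$ with eigenvalue of modulus above $\alpha_j$. Its rank is at most $C\alpha_j^{-2}$. Given the marks, $N_j$ is independent of $V_{j-1}$. By Lemma 4.2 and Markov's inequality, outside an event of probability $2\alpha_j$,
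$$
\|N\|_F^2\le\frac{Ck_{j-1}^2}{n\alpha_j^3},\qquad\|NP\|_F^2\le\frac{Ck_{j-1}}{n\alpha_j^5}. \tag{A.2}
$$
These exceptional probabilities sum to at most $2\alpha$. We work outside all the exceptional events.

*The dimension.* The matrix $A+N$ has at least $k_j$ eigenvalues of modulus above $\alpha_j/2$. Hence
$$
k_j\le4\alpha_j^{-2}\|A+N\|_F^2\le C\alpha_j^{-5}(1+k_{j-1}^2/n).
$$
Put $e_j=K\alpha_{j+1}^{-7}k_j/n$. If the constant $K$ is large enough, this gives
$$e_j\le\tfrac12e_{j-1}^2+n^{-1}\log^Cn.$$
Let $c=\alpha_1^7/(2K)$. If $k_0\le cn$, then $e_0\le1/2$. By induction,
$$e_j\le\max\big(2^{-2^j},\,2n^{-1}\log^Cn\big)\le1/2.$$
Since $2^{j_n}\geq\log_2 n$, the dimension $k_{j_n}$ is at most a power of $\log n$.

*The signal.* For large $K$, (A.2) and $e_{j-1}\le1/2$ give $\|NP\|\le\alpha_j$. Let $\widehat A=A+N+P_{j-1}E_jP_{j-1}$ be the matrix diagonalized in step $j$. Then $\|(I-P_j)\widehat A\|\le\alpha_j$, so
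$$
\|(I-P_j)A\|\le\|A(I-P)\|+\|(I-P_j)\widehat A\|+\|NP\|+\|E_j\|\le4\alpha_j .
$$
As $V_j\subset V_{j-1}$, it follows that $\|P_{j-1}S_bP_{j-1}-P_jS_bP_j\|\le8\alpha_j$. Summing over $j$ gives
$$\|P_0SP_0-P_{j_n}SP_{j_n}\|\le8\alpha+2\|S_b-S\|.$$
The matrix on the left has rank at most $2r$. Its trace is $\operatorname{tr}((P_0-P_{j_n})S)$, which is at least $d_r\|(P_0-P_{j_n})U\|_F^2$. ∎

### A.7 Proof of Lemma 4.7

Almost surely, the step function $(\xi_i)$ converges uniformly to the identity on $[0,1]$. This proves the first claim for continuous $K$. For $K\in L^2$, choose a continuous kernel $K'$ close to $K$ in $L^2$, and apply the strong law for $U$-statistics to $(K-K')^2$.

Apply the first claim to $t$, or to $\nu[f]$ for $f$ in a countable dense subset of $C_c(\mathbb R)$. In the second case the average laws are tight, so the convergence extends to all bounded continuous $f$.

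The strong law of large numbers gives Assumption A. It also gives $\int\phi\,xx^\top\to\int\phi\,\Sigma$ for a countable dense family of continuous functions $\phi$. Since $xx^\top$ is bounded in $L^2$, this extends to all $\phi\in L^2$. ∎
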